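\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\D}{\partial}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\smallskip}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Homomorphisms between mapping class groups]{Homomorphisms between mapping class groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a surface of finite type and genus $g\ge 6$, and let $Y$ be one of genus less than $2g$. We give a short proof of the theorem of Aramayona and Souto that all non-trivial homomorphisms $\Map(X)\to\Map(Y)$ come from embeddings. Punctures and boundary components are arbitrary, and $Y$ may be closed of genus $2g-1$. Beyond textbook material, the only input is Ivanov's theorem that congruence subgroups consist of pure mapping classes.
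\end{abstract}
\maketitle

\section{Introduction}
In this note a {\em surface} $X$ is a compact, connected, oriented surface $|X|$ with a finite set $P_X$ of interior marked points, which we also regard as punctures. The group $\Map(X)$ consists of the orientation preserving homeomorphisms that are the identity on $\D X\cup P_X$, up to isotopy relative to that set. We write $\bar X$ for the closed surface obtained by forgetting the marked points and capping the boundary with disks.

\subsection{The conjecture}
Guided by Margulis superrigidity, Aramayona and Souto \cite{AS} conjectured that homomorphisms between mapping class groups are rigid once the source has genus at least $3$. In a formulation they attribute to Mirzakhani, those with infinite image should all arise from operations on surfaces. The basic operation is the following.

\begin{defi}
An {\em embedding} $\iota:X\to Y$ is a continuous injection $|X|\to|Y|$, possibly reversing orientation, such that $\iota^{-1}(P_Y)\subset P_X$. It {\em induces} the homomorphism $\iota_\#:\Map(X)\to\Map(Y)$ which sends $f$ to $\iota f\iota^{-1}$, extended by the identity.
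\end{defi}

\subsection{The theorem}
Our purpose is to give a short proof of the main result of \cite{AS}.

\begin{thm}[Aramayona--Souto]\label{main}
Let $X$ be a surface of genus $g\ge 6$ and $Y$ a surface of genus $h\le 2g-1$. If $\phi:\Map(X)\to\Map(Y)$ is a non-trivial homomorphism, then $\phi=\iota_\#$ for some embedding $\iota:X\to Y$.
\end{thm}

\begin{rmk}
In \cite{AS} the surface $Y$ is not allowed to be closed when $h=2g-1$. We do not need this restriction. The cases $g=h\in\{4,5\}$, also treated in \cite{AS}, are recovered at the end of Section \ref{sec:roots}.
\end{rmk}

The original proof starts from Bridson's theorem \cite{Bridson} that Dehn twists are sent to roots of multitwists. Removing the roots takes Nielsen realization, bounds on finite groups of automorphisms of Riemann surfaces, the cut system complex, Paris' theorem on subgroups of small index \cite{Paris}, Birman--Hilden theory, and a separate triviality theorem for $h<g$. The rest uses the algebraic characterization of lanterns, several reductions, and a case analysis of the punctures.

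De Pool \cite{DePool} has since classified all homomorphisms for $g\ge 4$ and $h\le 6\cdot 2^{g-4}$, a range which includes that of Theorem \ref{main}. He relies on similar results about torsion and subgroups of small index, and on a classification of the multitwists that satisfy the braid relation. Chen and Lanier \cite{CL} found a short proof for closed surfaces of different genera. It uses non-cyclic finite subgroups of $\Map(X)$, which exist only if $X$ is closed. Related results were obtained by Castel \cite{Castel} through braid groups. The proof below uses none of these results.

\subsection{Strategy of the proof of Theorem \ref{main}}
There are three steps. We denote by $\delta_a$ the right Dehn twist along a curve $a$.

\begin{prop}\label{multi}
Let $X$ and $Y$ have genera $g\ge3$ and $h$, where $2h<3\cdot 2^{g-3}$. For every homomorphism $\phi:\Map(X)\to\Map(Y)$ and every non-separating curve $a\subset X$, the element $\phi(\delta_a)$ is a multitwist.
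\end{prop}

The point is to look at the homology of $Y$. A short induction shows that an eigenvalue of $\phi(\delta_a)$ other than $1$ would have exponentially large multiplicity. So $\phi(\delta_a)$ acts unipotently, and its $p$-th power is trivial on homology modulo $p$ for all large primes $p$. Ivanov's theorem, applied to two such primes, then excludes torsion, proper roots and permutations of curves all at once.

\begin{prop}\label{single}
Let $X$ and $Y$ have genera $g\ge 3$ and $h\le 2g-1$, and let $\phi:\Map(X)\to\Map(Y)$ be a non-trivial homomorphism sending twists along non-separating curves to multitwists. After possibly reversing the orientation of $Y$, there is for each non-separating curve $a\subset X$ a curve $a'\subset Y$ with $\phi(\delta_a)=\delta_{a'}$. Moreover:
\begin{enumerate}
\item If $i(a,b)\le 1$, then $i(a',b')=i(a,b)$.
\item Let $a,b,c$ be a chain such that $X\setminus(a\cup c)$ is connected, and let $d_1,d_2$ be the boundary curves of a regular neighborhood of $a\cup b\cup c$. Then $a'\neq c'$, and $d_1',d_2'$ are the boundary curves of a regular neighborhood of $a'\cup b'\cup c'$.
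\end{enumerate}
\end{prop}

A count shows that $\phi(\delta_a)$ involves at most two curves which are not fixed by the image of $\phi$, and homology modulo $2$ rules out the case of two.

In the last step we choose generating curves for $\Map(X)$ whose intersection graph is a tree with a single branch vertex. To build the embedding we then have to check just one cyclic order and fill in one disk. Both are handled by part (2) of Proposition \ref{single}.

\medskip

Several ideas come from earlier work. The passage from twists to curves to an embedding is the plan of \cite{AS}. From there we also take the idea of Lemma \ref{share}, the count with $3g-3$ curves, and the removal of a central factor by means of an inhomogeneous relation. We prove all that we use of these. Treating multitwist-preserving homomorphisms separately follows \cite{DePool}. Induction on the genus through eigenspaces of twists is the method of Franks--Handel \cite{FH} and Korkmaz \cite{Korkmaz}. Brevidelli \cite[Theorem D]{Brevidelli} proves that twists are unipotent in dimensions up to $g(g-1)$, which covers the dimensions needed for Theorem \ref{main}; Lemma \ref{double} is a self-contained substitute. We exclude pseudo-Anosov pieces using the observation behind \cite{Bridson}, namely that a twist dies in every abelian quotient of its centralizer. Our use of symmetry in Section \ref{sec:phi} is in the spirit of the totally symmetric sets of Kordek and Margalit (see \cite{CM}), and star-shaped systems of curves appear in Gervais' presentation \cite{Gervais}.

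\section{Generalities}\label{sec:general}
We collect here the standard facts that we need. They can be found in \cite{FM,Ivanov}.

\subsection{Curves}
A {\em curve} is a simple closed curve, up to isotopy, which does not bound a disk with at most one marked point. Curves $a,b$ are {\em disjoint} if their geometric intersection number $i(a,b)$ is $0$; this allows $a=b$. A {\em chain} is a sequence of curves in which consecutive terms meet once and all other pairs are disjoint. A {\em multicurve} is a set of pairwise disjoint curves, and its {\em pieces} are the components of its complement. A mapping class which preserves a multicurve permutes its curves, their sides, and its pieces.

We call curves $a_1,\dots,a_m$ {\em independent} if they are distinct, pairwise disjoint, and have connected complement. For disjoint curves this amounts to linear independence in $H_1(\bar X;\BZ/2\BZ)$. By the classification of surfaces, $\Map(X)$ acts transitively on ordered independent $m$-tuples, and also on ordered pairs of curves that meet once.

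For $a$ non-separating, $X_a$ denotes $X$ cut open along $a$. Its genus is one less than that of $X$. The natural homomorphism $\Map(X_a)\to\Map(X)$ takes values in the centralizer of $\delta_a$, and it sends the twist along either new boundary component to $\delta_a$.

\subsection{Dehn twists and multitwists}
A {\em multitwist} is a product of non-zero powers of the twists along the curves of a possibly empty multicurve, its {\em support}. The support and the exponents are determined by the mapping class. Two multitwists commute if and only if each curve in the support of one is disjoint from each curve in the support of the other; their product is then a multitwist. We also use the following formulas.
\begin{itemize}
\item $f\delta_af^{-1}=\delta_{f(a)}$ and $i(\delta_b^n(a),a)=|n|\,i(a,b)^2$.
\item If $i(a,b)=1$, then $\delta_a\delta_b(a)=b$ and $\delta_a\delta_b\delta_a=\delta_b\delta_a\delta_b$.
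\item {\em Chain relation.} A regular neighborhood of a chain $a,b,c$ is a torus with two boundary curves $d_1,d_2$, and $(\delta_a\delta_b\delta_c)^4=\delta_{d_1}\delta_{d_2}$.
\item {\em Lantern relation.} The product of the four boundary twists of a four-holed sphere equals a product of three twists along interior curves, each of which separates two of the holes from the other two.
\end{itemize}

\begin{lem}\label{once}
If $x\neq y$ are curves and $\delta_x^n\delta_y^n(x)=y$, then $|n|=i(x,y)=1$.
\end{lem}
\begin{proof}
We have $i(x,y)\ne0$, for otherwise both twists would fix $x$. Since $\delta_x$ fixes $x$, we also have $i(y,x)=i(\delta_y^n(x),x)=|n|\,i(x,y)^2$.
\end{proof}

\subsection{Generators}
The Humphries generators are as follows; see \cite[Section 4.4]{FM}.

\begin{thm}[Dehn, Lickorish, Humphries]\label{humphries}
Let $X$ have genus $g\ge2$, no marked points, and $n\ge1$ boundary components. Then $\Map(X)$ is generated by the twists along non-separating curves $c_1,\dots,c_{2g},r_0,\dots,r_{n-1}$ in the following position.
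\begin{itemize}
\item The curves $c_1,\dots,c_{2g}$ form a chain, with regular neighborhood $Z$.
\item The curve $r_0\subset Z$ is a boundary curve of a small regular neighborhood of $c_1\cup c_2\cup c_3$. It crosses $c_4$ once and misses the other $c_i$.
\item The curves $r_1,\dots,r_{n-1}$ are pairwise disjoint, and cut $X\setminus Z$ into $n$ annuli, one around each component of $\D X$. They meet $Z$ in parallel copies of an arc $\alpha$ which crosses $c_{2g}$ once and misses $r_0$ and the other $c_i$.
\end{itemize}
\end{thm}

For an arbitrary surface $X$, let $X^\circ$ be obtained by removing a small open disk around each marked point, and one further unmarked disk. The homomorphism $\Map(X^\circ)\to\Map(X)$ is onto, so Theorem \ref{humphries} gives generators of $\Map(X)$ as well.

For $a$ non-separating, let $G_a\subset\Map(X)$ be the subgroup generated by the twists along non-separating curves disjoint from $a$. If $g\ge3$, then $G_a$ contains the image of $\Map(X_a)$. Hence it acts transitively on the independent $m$-tuples with first term $a$.

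\begin{lem}\label{basic}
Let $X$ have genus $g\ge2$, and let $a,b$ be curves with $i(a,b)=1$.
\begin{enumerate}
\item $\Map(X)$ is generated by $G_a$ and $\delta_b$.
\item A homomorphism from $\Map(X)$ that sends $\delta_a$ and $\delta_b$ to commuting elements has cyclic image.
\item A homomorphism from $\Map(X)$ to an abelian group kills all boundary twists, and is trivial if $g\ge3$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may take $(a,b)=(c_1,c_2)$, and $c_2$ is the only generating curve that crosses $c_1$.

In (2) the relation $\delta_a\delta_b\delta_a=\delta_b\delta_a\delta_b$ forces the two images to be equal. By conjugation the same holds for any two curves that meet once, so all the generators have the same image.

In (3) all twists along non-separating curves have the same image $t$, since they are conjugate. Each boundary component $d$ of $X$ is a boundary curve of a four-holed sphere with connected complement. The other six curves of this lantern are non-separating, so the image $s$ of $\delta_d$ satisfies $st^3=t^3$. If $g\ge3$, there is a four-holed sphere with connected complement in the interior of $X$, and it gives $t^4=t^3$.
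\end{proof}

\subsection{Pure mapping classes}
Let $Y$ have no boundary, regard its marked points as punctures, and assume $\chi(Y)<0$. An element $f\in\Map(Y)$ is {\em pure} if there is a possibly empty multicurve such that $f$ preserves each of its curves and their sides, and induces on each piece either the trivial mapping class or a pseudo-Anosov one. The pseudo-Anosov pieces depend only on $f$ (see \cite{BLM}). If there are none, then $f$ is a multitwist.

\begin{thm}[{Ivanov \cite[Corollary 1.8]{Ivanov}}]\label{ivanov}
If $f\in\Map(Y)$ acts trivially on $H_1(Y;\BZ/m\BZ)$ for some $m\ge3$, then $f$ is pure.
\end{thm}

\section{Getting rid of the roots}\label{sec:roots}
In this section we prove Proposition \ref{multi}. Throughout, $V$ is a finite dimensional complex vector space.

\begin{lem}\label{double}
Let $X$ have genus $g\ge2$, and let $\rho:\Map(X)\to\GL(V)$ be a representation with $V\ne0$. If some boundary twist acts as a scalar $\mu\neq1$, then $\dim V\ge3\cdot2^{g-2}$.
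\end{lem}
\begin{proof}
By Lemma \ref{basic}(3) the image of $\rho$ is not abelian. Fix a non-separating curve $a$. The conjugates of $\rho(\delta_a)$ generate the image, so $\rho(\delta_a)$ is not a scalar. In particular $\dim V\ge2$.

Suppose that $\dim V=2$. The centralizer of a non-scalar $2\times2$ matrix is abelian, and $X_a$ contains two curves that meet once. By Lemma \ref{basic}(2) the image of $\rho$ is cyclic, a contradiction. This settles the case $g=2$.

Now let $g\ge3$, and let $E$ be an eigenspace of $\rho(\delta_a)$. Both $E$ and $V/E$ are non-zero representations of $\Map(X_a)$. The given boundary component of $X$ is also one of $X_a$, and its twist acts on both as $\mu$. By induction each has dimension at least $3\cdot2^{g-3}$.
\end{proof}

\begin{cor}\label{unipotent}
Let $X$ have genus $g\ge3$, and let $\rho:\Map(X)\to\GL(V)$ be a representation with $\dim V<3\cdot2^{g-3}$. Then $\rho(\delta_a)$ is unipotent for every non-separating curve $a$.
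\end{cor}
\begin{proof}
Otherwise apply Lemma \ref{double} to the action of $\Map(X_a)$ on an eigenspace of $\rho(\delta_a)$ with eigenvalue $\mu\ne1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
Replacing the boundary components of $Y$ by punctures divides $\Map(Y)$ by the group generated by the boundary twists, and every preimage of a multitwist is a multitwist. So we may assume that $\D Y=\emptyset$.

Set $f=\phi(\delta_a)$. By Corollary \ref{unipotent}, $f$ acts unipotently on $H_1(\bar Y;\BZ)$. It acts trivially on the kernel of $H_1(Y;\BZ)\to H_1(\bar Y;\BZ)$, which is spanned by loops around the punctures. Hence its action $f_*$ on $H_1(Y;\BZ)$ is unipotent. If $\chi(Y)\ge0$ we are done: either $\Map(Y)$ is trivial, or it is $\SL_2\BZ$, whose unipotent elements are powers of twists. Assume that $\chi(Y)<0$.

Let $p$ be an odd prime larger than the rank of $H_1(Y;\BZ)$. Then
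$$f_*^p-1\equiv(f_*-1)^p=0\pmod p,$$
so $f^p$ is pure by Theorem \ref{ivanov}. Suppose that it has $s\ge1$ pseudo-Anosov pieces. Let $\lambda_1,\dots,\lambda_s$ be their attracting measured laminations, so that $f^p(\lambda_i)=K_i\lambda_i$ with $K_i>1$. The centralizer of $f^p$ permutes the rays $\BR_{>0}\lambda_i$, and hence acts linearly on the real vector space with basis $\lambda_1,\dots,\lambda_s$. This centralizer contains the image of $\Map(X_a)$, so the determinant gives a homomorphism $\Map(X_a)\to\BR^\times$. Its value on the $p$-th power of a new boundary twist is $K_1\cdots K_s>1$, contrary to Lemma \ref{basic}(3).

Thus $f^p$ is a multitwist, and so is $f^q$ for a second such prime $q$. These two multitwists commute, and $f$ is a product of their powers. Hence $f$ is a multitwist.
\end{proof}

For $g\ge6$ we have $3\cdot2^{g-3}\ge4g$, so Proposition \ref{multi} applies in the setting of Theorem \ref{main}. The rest of the proof needs only $g\ge3$.

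\begin{rmk}
For $g\ge4$ the bound in Corollary \ref{unipotent}, and so in Proposition \ref{multi}, can be raised to $9\cdot2^{g-4}$. Let $a,c$ be independent, and let $E_a,E_c$ be the eigenspaces of their twists for an eigenvalue $\mu\ne1$. If $E_a=E_c$, this space is invariant under $G_a$ and $G_c$, which generate $\Map(X)$ by Lemma \ref{basic}(1). All the generators then act on it as $\mu$, contrary to Lemma \ref{basic}(3). The two spaces have the same dimension, so $E_c/(E_a\cap E_c)\neq0$. Applying Lemma \ref{double} to $E_a$, and to this quotient with $X$ cut along $a\cup c$, we get $\dim V\ge3\cdot2^{g-3}+3\cdot2^{g-4}$. Theorem \ref{main} therefore also holds for $g=4$, $h\le4$ and for $g=5$, $h\le8$.
\end{rmk}

\section{The map $\phi_*$}\label{sec:phi}
In this section we prove Proposition \ref{single}. We assume its hypotheses throughout, and all curves considered in $X$ are non-separating.

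Call a curve in $Y$ {\em fixed} if the whole image of $\phi$ preserves it. Let $\phi_*(a)$ be the set of curves in the support of $\phi(\delta_a)$ which are not fixed, and write
\begin{equation}\label{split}
\phi(\delta_a)=\tau\prod_{x\in\phi_*(a)}\delta_x^{n_x},
\end{equation}
where $\tau$ is a multitwist along fixed curves. Note that $\tau$ commutes with the image of $\phi$. Conjugating \eqref{split} by $\phi(f)$ shows that $\tau$ does not depend on $a$, and that
$$\phi_*(f(a))=\phi(f)(\phi_*(a)),$$
with corresponding curves having equal exponents. In particular the number $k$ of curves in $\phi_*(a)$ does not depend on $a$. We have $k\ge1$, since otherwise the image of $\phi$ would be cyclic, and hence trivial by Lemma \ref{basic}(3). Our main task is to show that $k=1$.

\begin{lem}\label{share}
The map $\phi_*$ has the following properties.
\begin{enumerate}
\item If $a$ and $b$ are disjoint, then $\phi_*(a)\cup\phi_*(b)$ is a multicurve. The group $\phi(G_a)$ preserves each curve of $\phi_*(a)$ and each of its sides.
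\item If $a$ and $b$ are independent or meet once, then $\phi_*(a)$ and $\phi_*(b)$ have no curve in common.
\end{enumerate}
\end{lem}
\begin{proof}
If $a$ and $b$ are disjoint, the multitwists $\phi(\delta_a)$ and $\phi(\delta_b)$ commute. So the support of $\phi(\delta_b)$ is disjoint from $\phi_*(a)$, which gives (1).

In either case of (2), $G_b$ contains the twist along a curve that meets $a$ once. Hence $G_a$ and $G_b$ generate $\Map(X)$, by Lemma \ref{basic}(1). A common curve would then be fixed, by (1).
\end{proof}

The next lemma allows us to compute $k$ in a closed surface.

\begin{lem}\label{closed}
The composition $\bar\phi:\Map(X)\to\Map(Y)\to\Map(\bar Y)$ satisfies the hypotheses of Proposition \ref{single}, with the same value of $k$.
\end{lem}
\begin{proof}
Take independent curves $a_1,a_2,a_3$ and an element $\sigma\in\Map(X)$ that permutes them cyclically. By Lemma \ref{share}, $B=\phi_*(a_1)\cup\phi_*(a_2)\cup\phi_*(a_3)$ is a multicurve with $3k$ curves, and $\phi(\sigma)$ permutes its three parts cyclically. A piece of $B$ that contains a marked point or a boundary component of $Y$ is preserved by $\phi(\sigma)$. It is therefore adjacent to a curve from each of the three parts. The other pieces do not change when we pass to $\bar Y$. So no component of $\bar Y\setminus B$ is a disk or an annulus, and the curves of $B$ remain essential and distinct in $\bar Y$.

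None of these curves is fixed in $\bar Y$, because $\bar\phi(\sigma)$ moves it. On the other hand, a fixed curve of $Y$ becomes inessential or remains fixed. Thus $\bar\phi$ is non-trivial, and $\bar\phi(\delta_{a_1})$ is a multitwist whose support has exactly $k$ curves that are not fixed.
\end{proof}

\begin{lem}\label{one}
We have $k=1$.
\end{lem}
\begin{proof}
By Lemma \ref{closed} we may assume that $Y$ is closed. It carries a multicurve with $3k$ curves, so $h\ge2$.

There is a multicurve $P\subset X$ with $3g-3$ curves, any two of which are independent. Indeed, take a pants decomposition of $\bar X$ whose dual graph is a cycle of length $2g-2$ with opposite vertices joined; no two edges disconnect this graph. By Lemma \ref{share}, the union $\phi_*(P)$ of the sets $\phi_*(c)$, $c\in P$, is a multicurve with $k(3g-3)$ curves. Hence
$$k(3g-3)\le3h-3\le6g-6.$$
Suppose that $k\ne1$. Then $k=2$ and $\phi_*(P)$ is a pants decomposition of $Y$. In the rest of the proof homology has coefficients in $\BZ/2\BZ$.

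\claim{1}{If $i(a,b)=1$, then the $2\times2$ matrix of intersection numbers modulo $2$ between $\phi_*(a)$ and $\phi_*(b)$ is singular.}

Otherwise it is invertible for every such pair. Take $g$ such pairs $(a_i,b_i)$ lying in disjoint one-holed tori. The intersection matrix between $\bigcup\phi_*(a_i)$ and $\bigcup\phi_*(b_i)$ is block diagonal and invertible. The curves of $\bigcup\phi_*(a_i)$ then span an isotropic subspace of $H_1(Y)$ of dimension $2g>h$, which is impossible.

\medskip
Now fix independent curves $a_1,a_2,a_3$, and set $B=\phi_*(a_1)\cup\phi_*(a_2)$.

\claim{2}{The multicurve $B$ has at least two pieces.}

Choose $b$ with $i(a_1,b)=1$. By Claim 1 there is a non-empty subset $u\subset\phi_*(a_1)$ whose homology class $[u]$ is orthogonal to both curves of $\phi_*(b)$. It is also orthogonal to the curves in the support of $\tau$. So $[u]$ is preserved by $\phi(\delta_b)$ as well as by $\phi(G_{a_1})$, and hence by the whole image of $\phi$. Taking $f$ with $f(a_1)=a_2$, we find that $u\cup\phi(f)(u)$ is a non-empty null-homologous subset of $B$. It separates $Y$.

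\claim{3}{The two curves of $\phi_*(a_3)$ lie in the same piece of $B$.}

Call them $x_1,x_2$, with exponents $n_1,n_2$, and suppose that they lie in different pieces $W_1,W_2$. Choose $b$ meeting $a_3$ once and disjoint from $a_1$ and $a_2$. By Lemma \ref{share}(1), $F=\phi(\delta_{a_3}\delta_b)$ preserves each piece of $B$. Since $\delta_{a_3}\delta_b(a_3)=b$, the curves of $\phi_*(b)$ are $y_i=F(x_i)\subset W_i$, with exponents $n_i$. In particular $i(x_1,y_2)=i(x_2,y_1)=0$. Apart from the twists along $x_i$ and $y_i$, all twists that make up $F$ are along curves disjoint from both $x_i$ and $y_i$. Therefore
$$y_i=\delta_{x_i}^{n_i}\delta_{y_i}^{n_i}(x_i).$$
As $y_i\ne x_i$ by Lemma \ref{share}(2), Lemma \ref{once} gives $i(x_i,y_i)=1$ for $i=1,2$. This contradicts Claim 1.

\medskip
By Claims 2 and 3, some piece $W$ of $B$ contains no curve of $\phi_*(a_3)$. Thus $W$ is also a piece of $B\cup\phi_*(a_3)$, and it is not adjacent to $\phi_*(a_3)$. Exchanging the names of $a_1$ and $a_2$ if necessary, we may assume that it is adjacent to $\phi_*(a_1)$. Choose $f\in G_{a_1}$ which interchanges $a_2$ and $a_3$. Then $\phi(f)$ preserves $B\cup\phi_*(a_3)$ and the sides of the curves of $\phi_*(a_1)$, so it preserves $W$. It follows that $W$ is not adjacent to $\phi_*(a_2)$ either.

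Hence $W$ is a piece of $\phi_*(a_1)$ which contains no curve of $\phi_*(a_2)$. Being invariant under $\phi(G_{a_1})$, it contains no curve of $\phi_*(c)$ whenever $a_1,c$ are independent. We may choose $P$ to contain $a_1$. Then $W$ is a piece of $\phi_*(P)$, that is, a pair of pants. Since $\phi_*(a_1)$ has only two curves, one of them has $W$ on both sides.

By equivariance, for every $c\in P$ some piece of $\phi_*(c)$ is a pair of pants lying on both sides of a curve of $\phi_*(c)$. So the dual graph of $\phi_*(P)$ has at least $3g-3$ loops. The first Betti number of this graph is $h$, and we obtain $3g-3\le2g-1$. This is false for $g\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
By Lemma \ref{one}, $\phi_*(a)$ is a single curve $a'$, and $\phi(\delta_a)=\tau\delta_{a'}^n$ with $n$ not depending on $a$. Disjoint curves have disjoint images by Lemma \ref{share}. If $i(a,b)=1$, then $a'\ne b'$ by the same lemma, and
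$$b'=\phi(\delta_a\delta_b)(a')=\delta_{a'}^n\delta_{b'}^n(a').$$
Lemma \ref{once} gives $i(a',b')=1$ and $n=\pm1$. This proves (1). Reversing the orientation of $Y$ if necessary, we assume that $n=1$.

Let $a,b,c,d_1,d_2$ be as in (2). The curves $d_i$ are non-separating, being homologous to $a+c$ modulo $2$. By (1) and Lemma \ref{share}, $a',b',c'$ is a chain with $a'\ne c'$. Let $e_1,e_2$ be the boundary components of its regular neighborhood. The chain relations in $X$ and in $Y$ give $\tau^{12}\delta_{e_1}\delta_{e_2}=\tau^2\delta_{d_1'}\delta_{d_2'}$, that is,
$$\tau^{10}\,\delta_{e_1}\delta_{e_2}=\delta_{d_1'}\delta_{d_2'}.$$
Both sides are multitwists, because $\tau$ commutes with $\delta_{e_1}\delta_{e_2}=(\delta_{a'}\delta_{b'}\delta_{c'})^4$. A curve in the support of $\tau$ would have exponent at least $8$ in absolute value on the left. On the right it would have exponent $0$, since $d_1'$ and $d_2'$ are not fixed. Hence $\tau=1$, so that $\phi(\delta_a)=\delta_{a'}$ for all $a$. The same equation now shows that $e_1,e_2$ are $d_1',d_2'$ in some order.
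\end{proof}

\section{Proof of Theorem \ref{main}}
Until the last subsection we assume that $X$ has no marked points and has $n\ge1$ boundary components. Propositions \ref{multi} and \ref{single} provide the map $a\mapsto a'$. Since it sends chains to chains, $Y$ has genus at least $g\ge3$. Give $Y$ a complete hyperbolic metric with geodesic boundary and with cusps at the marked points, and represent each $a'$ by its geodesic.

In the situation of Proposition \ref{single}(2), the curves $a',c',d_1',d_2'$ are distinct: only the first two cross $b'$, and $d_1'=d_2'$ would force $Y$ to have genus $2$. Thus $a'\cup c'$ cuts the two-holed torus bounded by $d_1'\cup d_2'$ into two geodesic pairs of pants. A pair of pants has no simple closed geodesic in its interior, so we obtain:
\begin{itemize}
\item[$(*)$] For $i=1,2$ the geodesics $a',c',d_i'$ bound a pair of pants without marked points. Each of these two contains one of the two arcs of $b'\setminus(a'\cup c')$. If a non-separating curve $r$ is disjoint from $a$, $c$ and $d_i$, then $r'$ does not enter the interior of the $i$-th pair of pants.
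\end{itemize}

\subsection{A star of curves}
We first modify the generators of Theorem \ref{humphries}. The curves $c_1,c_3,r_0$ bound a pair of pants, which $c_2$ and $c_4$ cut into a disk $D$. The complement of $c_1\cup\dots\cup c_{2g}\cup r_0$ in $Z$ consists of $D$ and a collar of $\D Z$. The curves $c_3,r_0,c_5$ divide $c_4$ into three segments, and $D$ borders only the one from $c_3$ to $r_0$. So there is a proper arc $\beta\subset Z$ which crosses $c_4$ once, in the segment from $r_0$ to $c_5$, and misses $r_0$ and the other $c_i$.

The arcs $\alpha$ and $\beta$ do not separate $Z$, so some element of $\Map(Z)$ takes $\alpha$ to $\beta$, up to isotopy. We replace $r_1,\dots,r_{n-1}$ by their images under this element. The twists still generate $\Map(X)$, because those along $c_1,\dots,c_{2g},r_0$ generate $\Map(Z)$. Call the new family of curves $\Sigma$. Two of its curves meet once if they are joined in the following graph, and are disjoint otherwise.
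$$\xymatrix@R=14pt@C=16pt{
 & & r_0\ar@{-}[dr] & \cdots & r_{n-1}\ar@{-}[dl] & & \\
c_1\ar@{-}[r] & c_2\ar@{-}[r] & c_3\ar@{-}[r] & c_4\ar@{-}[r] & c_5\ar@{-}[r] & \cdots\ar@{-}[r] & c_{2g}}$$
Put $r_n=c_5$, and number the curves so that $c_4$ meets $c_3,r_0,r_1,\dots,r_n$ in this cyclic order. The complement of $\Sigma$ in $X$ consists of $D$ and one annulus around each boundary component.

The geodesics $c'$, for $c\in\Sigma$, have the same intersection graph. Vertices with different sets of neighbors give different geodesics, so coincidences can occur only among $r_0',\dots,r_{n-1}'$. Consider the open interval $I=c_4'\setminus c_3'$ and the points $p_j=c_4'\cap r_j'$ in $I$.

\begin{lem}\label{order}
The interval $I$ can be oriented so that $p_0\le p_1\le\dots\le p_{n-1}<p_n$.
\end{lem}
\begin{proof}
Fix $0<j<n$. The curves $c_3$ and $r_j$ are independent, because $c_2$ crosses the first once and misses the second. They cut $c_4$ into two arcs. The curves $r_i$ with $i<j$ cross only one of these arcs, and the curves $r_l$ with $l>j$ cross only the other. A regular neighborhood of the chain $c_3,c_4,r_j$ has one boundary curve running along both sides of the first arc, and one running along both sides of the second. So the $r_i$ are disjoint from one boundary curve and the $r_l$ from the other.

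By $(*)$, the points $p_i$ avoid one component of $I\setminus\{p_j\}$ and the points $p_l$ avoid the other. Thus $p_j$ lies in the closed interval between $p_i$ and $p_l$ whenever $i<j<l$, which means that the sequence is monotone. Finally $p_{n-1}\ne p_n$, as $r_{n-1}'\ne c_5'$.
\end{proof}

\subsection{The embedding}
Whenever several of the $r_j'$ coincide, keep the first and replace the others by nearby parallel copies, pushed successively in the positive direction of $I$. We obtain a family $\Sigma'$ of simple closed curves in $Y$ which cross exactly as those of $\Sigma$ do, and in which $c_4'$ meets $c_3',r_0',\dots,r_n'$ in this cyclic order. Let $N$ and $N'$ be thin regular neighborhoods of $\Sigma$ and $\Sigma'$.

\begin{lem}\label{extend}
There is an orientation preserving embedding $\iota$ of $N\cup D$ in the interior of $Y$ which takes each curve of $\Sigma$ to the corresponding curve of $\Sigma'$.
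\end{lem}
\begin{proof}
Since the cyclic orders agree, there is an orientation preserving homeomorphism between annular neighborhoods of $c_4$ and $c_4'$ which matches the cores and the arcs crossing them. Add the other curves one at a time, moving outwards along the legs of the graph. Each new curve contributes a band, which joins the two ends of an arc already matched and is crossed by at most one later curve. As both surfaces are oriented, the homeomorphism extends over the band, matching the cores and that crossing. This gives $\iota:N\to N'$.

It remains to fill in $D$. By $(*)$ for the chain $c_1,c_2,c_3$, the geodesics $c_1',c_3',r_0'$ bound a pair of pants $Q$ without marked points, and $c_2'$ and $c_4'$ are the only geodesics of the family that enter its interior. They cross it in disjoint arcs, one from $c_1'$ to $c_3'$ and one from $c_3'$ to $r_0'$. The second arc does not contain $p_n$, so it is the initial segment of $I$ ending at $p_0$. In particular the parallel copies of $r_0'$ were pushed away from $Q$. The two arcs therefore cut $Q$ into a disk $D'$ which is a component of the complement of $\Sigma'$.

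The component of $\D N$ in $D$ is the one that runs along both sides of the segment of $c_4$ from $c_3$ to $r_0$. The component of $\D N'$ in $D'$ has the same description. So $\iota$ maps the first to the second, and it extends over the disks they bound.
\end{proof}

The surface $X$ is obtained from $N\cup D$ by attaching collars. Shrinking them, we may regard $\iota$ as an embedding of $X$ in the interior of $Y$. For every $c\in\Sigma$ we have $\iota_\#(\delta_c)=\delta_{c'}=\phi(\delta_c)$, and these twists generate $\Map(X)$. Hence $\phi=\iota_\#$.

\subsection{The general case}
Now let $X$ be arbitrary. Recall that $X^\circ$ is obtained from $X$ by removing an unmarked disk $\Delta_0$ and disks $\Delta_1,\dots,\Delta_m$ with one marked point each. The homomorphism $\pi:\Map(X^\circ)\to\Map(X)$ is onto, so $\phi\circ\pi$ is non-trivial. By the case just treated, it is induced by an embedding $\iota$ of $X^\circ$ in the interior of $Y$.

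The twist along $\D\Delta_i$ lies in the kernel of $\pi$, so the twist along $\iota(\D\Delta_i)$ is trivial. Hence $\iota(\D\Delta_i)$ bounds a disk $\Delta_i'$ with at most one marked point. As $\iota(X^\circ)$ is connected and has positive genus, these disks are distinct components of its complement.

The disk $\Delta_0'$ has no marked point. To see this, choose non-separating curves $u,v\subset X^\circ$ which bound a pair of pants $R$ together with $\D\Delta_0$. Then $\pi(\delta_u)=\pi(\delta_v)$, so the disjoint curves $\iota(u)$ and $\iota(v)$ are isotopic and bound an annulus without marked points. This annulus cannot contain $\iota(X^\circ\setminus R)$, which has positive genus. It is therefore $\iota(R)\cup\Delta_0'$.

Extend $\iota$ by homeomorphisms $\Delta_i\to\Delta_i'$, sending marked point to marked point whenever $\Delta_i'$ has one. The result is an embedding $\hat\iota:X\to Y$ with $\hat\iota_\#\circ\pi=\phi\circ\pi$. Since $\pi$ is onto, $\phi=\hat\iota_\#$. This proves Theorem \ref{main}.\qed

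\begin{thebibliography}{99}

\bibitem{AS} J. Aramayona and J. Souto, {\em Homomorphisms between mapping class groups}, Geom. Topol. 16 (2012), 2285--2341; arXiv:1011.1855.

\bibitem{BLM} J. Birman, A. Lubotzky and J. McCarthy, {\em Abelian and solvable subgroups of the mapping class group}, Duke Math. J. 50 (1983), 1107--1120.

\bibitem{Brevidelli} T. Brevidelli, {\em On the kernels of mapping class group representations of dimension at most $g(g-1)$}, arXiv:2612.01997.

\bibitem{Bridson} M. Bridson, {\em Semisimple actions of mapping class groups on CAT(0) spaces}, in Geometry of Riemann surfaces, London Math. Soc. Lecture Note Ser. 368, Cambridge Univ. Press, 2010.

\bibitem{Castel} F. Castel, {\em Geometric representations of the braid groups}, arXiv:1104.3698.

\bibitem{CL} L. Chen and J. Lanier, {\em Constraining mapping class group homomorphisms using finite subgroups}, arXiv:2112.07843.

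\bibitem{CM} L. Chen and A. Mukherjea, {\em From braid groups to mapping class groups}, arXiv:2011.13020.

\bibitem{DePool} R. De Pool, {\em Homomorphisms between pure mapping class groups}, arXiv:2410.18796.

\bibitem{FM} B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton Math. Ser. 49, Princeton Univ. Press, 2012.

\bibitem{FH} J. Franks and M. Handel, {\em Triviality of some representations of $\mathrm{MCG}(S_g)$ in $\GL(n,\BC)$, $\mathrm{Diff}(S^2)$ and $\mathrm{Homeo}(\mathbb T^2)$}, arXiv:1102.4584.

\bibitem{Gervais} S. Gervais, {\em A finite presentation of the mapping class group of a punctured surface}, Topology 40 (2001), 703--725.

\bibitem{Ivanov} N. V. Ivanov, {\em Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Korkmaz} M. Korkmaz, {\em Low-dimensional linear representations of mapping class groups}, arXiv:1104.4816.

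\bibitem{Paris} L. Paris, {\em Small index subgroups of the mapping class group}, arXiv:0712.2153.

\end{thebibliography}

\end{document}
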